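\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\reals}{\mathbb R}

\title{A Short Proof of the Optimality of Staircase Mechanisms\\ for Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kairouz, Oh and Viswanath proved that, under local differential privacy, every utility that is a sum of sublinear functions is maximized by a staircase mechanism with no more outputs than inputs, and that the maximum is the value of a finite linear program. We give a short, self-contained proof of both statements. We assign each mechanism an integer cost and consider the cheapest one that reaches a given utility. This single choice forces the columns to be both of staircase form and linearly independent, and only finitely many mechanisms have these two properties. The proof uses no polytope, no compactness argument and no result from linear programming. It also covers homogeneous utilities that are convex only in each coordinate separately, for which the data processing inequality can fail.
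\end{abstract}

\section{Introduction}
\label{sec:intro}

A person who randomizes her data before handing it over gains some privacy, and the analyst who receives it loses some information. Once the level of privacy is fixed, many ways of randomizing remain, with output alphabets of every size. Which of them serves the analyst best?

For a large class of utilities, \citet{KOV16} showed that the answer lies in a small family, the \emph{staircase mechanisms}. Their theorem is now a common first step in exact analyses of local privacy. The subject of this paper is an elementary proof of it.

\subsection{Local differential privacy}

The local model goes back to the survey technique of \citet{War65}. Its modern form adapts differential privacy \citep{DMNS06} to a data collector who is not trusted \citep{KLNRS11,DJW13}. A private value $X$ in $\cX=\{1,\dots,k\}$ is replaced by a random output $Y$ in a finite set $\cY$. The \emph{mechanism} is the row-stochastic matrix $Q$ with entries $Q(y|x)=\mathbb P(Y=y\mid X=x)$. For $\varepsilon\ge0$, it is \emph{$\varepsilon$-locally differentially private} if
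\begin{equation}
\label{eq:ldp}
Q(y|x)\;\le\; e^\varepsilon\, Q(y|x')\qquad\text{for all }x,x'\in\cX,\ y\in\cY .
\end{equation}
Summing over $y$ shows that this is equivalent to the same inequality for sets of outputs. We write $Q_y\in\reals^k$ for the column $Q(y|\cdot)$. By \eqref{eq:ldp}, each column is either zero or strictly positive. Zero columns are outputs that never occur, and we discard them.

\subsection{Information theoretic utilities}

Many measures of utility add up one term for each output, so that $U(Q)=\sum_y\mu(Q_y)$. In a test between priors $P_0$ and $P_1$, the $f$-divergence between the two output distributions has this form. So does the mutual information $I(X;Y)$ under a prior $P$. The respective functions are
\[
\mu(z)=(P_1^Tz)\,f\Big(\frac{P_0^Tz}{P_1^Tz}\Big)
\qquad\text{and}\qquad
\mu(z)=\sum_{x}P(x)\,z_x\log\frac{z_x}{P^Tz}\;.
\]
Both are convex and homogeneous of degree one, and hence sublinear.

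\subsection{Our contributions}

We reprove the two main theorems of \citet[Theorems 2 and 4]{KOV16} for every alphabet size, every $\varepsilon\ge0$ and every sublinear $\mu$. Three things must be shown: that an optimum exists, that its columns can be taken to be staircases, and that $k$ outputs are enough.

The original proof begins by counting the tight constraints at the corners of the polytope of private mechanisms. That stage can be skipped. What remains is the simplest earlier proof that we know, and it has three steps:
\begin{enumerate}
\item[(i)] Expand each rescaled column over the corners of the cube $[1,e^\varepsilon]^k$, apply Jensen's inequality, and regroup. This bounds the utility by a linear program in $2^k$ variables.
\item[(ii)] Invoke the fact that this program attains its maximum at a corner of its feasible polytope.
\item[(iii)] Invoke the fact that such a corner has at most $k$ nonzero coordinates.
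\end{enumerate}

We replace these steps by one minimal choice. Among the mechanisms that reach a given utility, we take the cheapest under a suitable integer cost. An entry that is not at a staircase level would let us \emph{split} its column in two. A linear relation among the columns would let us \emph{prune} one of them. Either move would lower the cost without lowering the utility, so neither is available. This leaves a finite list of candidates, which also settles existence. The linear program plays no part in the argument and is obtained afterwards as a restatement.

The gain is one of economy, and we claim no new principle. A reader who takes the facts behind (i)--(iii) for granted can also state the earlier argument briefly. The proof in Section~\ref{sec:proof} is brief with those facts not assumed. The only linear algebra it uses is that independent vectors in $\reals^k$ number at most $k$ and determine their coefficients uniquely.

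\subsection{Related work}

The theorems, and the idea of splitting outputs to reach a staircase, are due to \citet{KOV16}. Step (i) has since been recast as the statement that every private mechanism is a post-processing of a staircase mechanism; see \citet{CN18}, \citet{YB18} and \citet[Lemma 1]{AG25}. An explicit decomposition of a column along its level sets appears in \citet{Rel26}. \citet{FMPD23} and \citet{NPL26} develop the geometry of the most informative private mechanisms, and \citet{SY22} treat optimal private mechanisms by concavification over posteriors. For $f$-divergences, \citet{GNCI26} identify the optimal staircases much more precisely and compute one in polynomial time.

Closest in technique is the work of \citet{HLM17}. They rescale columns along a linear relation to show that the nonzero columns of an extreme private mechanism are independent. We also borrow their term \emph{loose entry}, with a slightly different definition. They exhibit a corner of the polytope of $5\times5$ private mechanisms that is not a staircase. Passing to a corner is therefore not enough, and our splitting move is allowed to add an output.

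Pruning is the classical exchange step behind the theorem of \citet{Car11}. Our count of the candidates is the usual count of basic solutions \citep[Chapter 2]{BT97}. Exponential weights are a standard way to show that a replacement process stops; compare \citet{DM79}. Our part is to split one entry at a time and to let a single cost govern both moves.

\subsection{Organization}

Section~\ref{sec:result} states the two theorems, and Section~\ref{sec:general} weakens their hypothesis. Section~\ref{sec:discussion} records two further uses of the moves. The proofs are in Sections~\ref{sec:proof} and~\ref{sec:proofprop}.

\section{Main Results}
\label{sec:result}

We state the structural theorem first and its linear programming form second. Both are numbered as in \citet{KOV16}.

\subsection{Optimality of staircase mechanisms}

Let $\cD_\varepsilon$ be the set of mechanisms on $\cX$ that satisfy \eqref{eq:ldp}, with finite output alphabets of all sizes.

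\begin{definition}[Sublinear functions]
We call $\mu:(0,\infty)^k\to\reals$ sublinear if it is homogeneous, $\mu(\gamma z)=\gamma\mu(z)$ for $\gamma>0$, and subadditive, $\mu(z+z')\le\mu(z)+\mu(z')$. We set $\mu(0)=0$.
\end{definition}

Every sublinear function on $\reals^k$ restricts to such a function. The problem of interest is
\begin{equation}
\label{eq:opt}
\underset{Q}{\text{maximize}}\quad U(Q)=\sum_{y\in\cY}\mu(Q_y)
\qquad\text{subject to}\quad Q\in\cD_\varepsilon .
\end{equation}

\begin{theorem}
\label{thm:sc}
Let $\mu$ be sublinear and let $\varepsilon\ge0$. The maximum in \eqref{eq:opt} is attained by a mechanism $Q^*$ with the following properties.
\begin{itemize}
\item[$(a)$] Its columns are linearly independent. In particular, $|\cY|\le|\cX|$.
\item[$(b)$] For every output $y$ and all inputs $x,x'$,
\[
\Big|\ln\frac{Q^*(y|x)}{Q^*(y|x')}\Big|\in\{0,\varepsilon\}.
\]
\end{itemize}
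\end{theorem}

A mechanism with property $(b)$ is a \emph{staircase mechanism}. An example is randomized response, which has $\cY=\cX$ and reports the true value with $e^\varepsilon$ times the probability of each other value.

\subsection{Combinatorial representation of staircase mechanisms}

Up to scale, a staircase column has only finitely many possible shapes.

\begin{definition}[Staircase patterns]
A pattern is a vector in $\{1,e^\varepsilon\}^k$. The pattern matrix $S$ is the $k\times2^k$ matrix with columns $S_j=\one+(e^\varepsilon-1)b_j$, where $\one$ is the all-ones vector and $b_1,\dots,b_{2^k}$ is a list of $\{0,1\}^k$.
\end{definition}

\begin{theorem}
\label{thm:lp}
Let $\mu$ be sublinear and let $\varepsilon\ge0$. The maximum in \eqref{eq:opt} equals the maximum in the linear program
\begin{equation}
\label{eq:lp}
\underset{\theta\in\reals^{2^k}}{\text{maximize}}\quad\sum_{j=1}^{2^k}\mu(S_j)\,\theta_j
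\qquad\text{subject to}\quad S\theta=\one,\quad\theta\ge0 .
\end{equation}
If $\theta$ is optimal for \eqref{eq:lp}, then $Q=S\,\mathrm{diag}(\theta)$ is optimal for \eqref{eq:opt}. Every optimal staircase mechanism arises in this way, up to merging proportional columns, reordering, and adding zero columns.
\end{theorem}

\section{Generalization to Coordinatewise Convex Utilities}
\label{sec:general}

The proof changes one entry of a column at a time, so it needs convexity only along the coordinate directions.

\begin{proposition}
\label{prop:sep}
Theorems~\ref{thm:sc} and~\ref{thm:lp} hold for every homogeneous $\mu:(0,\infty)^k\to\reals$ that is convex in each coordinate when the others are fixed.
\end{proposition}

This class is strictly larger than the sublinear one. Take $k=3$ and $\mu(z)=z_1z_2/z_3$. Then $U(Q)-1$ is the covariance, under $Q(\cdot|3)$, of the likelihood ratios of inputs $1$ and $2$ against input $3$. Let $a=e^\varepsilon>1$, and merge the first two outputs of randomized response. Their contribution to $U$ rises from $2a/(a+2)$ to $(a+1)^2/(2(a+2))$. Thus $U$ violates the data processing inequality, and arguments through post-processing do not apply to it. The argument of \citet{KOV16} could be adapted to this class by using product weights on the corners of the cube.

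\section{Discussion}
\label{sec:discussion}

The two moves of Section~\ref{sec:lemma} have uses beyond Theorem~\ref{thm:sc}.

\bigskip
\noindent{\bf Rounding a given mechanism.}
Start from a private mechanism with $\ell$ outputs, and prune until its columns are independent. Then, for $x=1,\dots,k$ in turn, split every loose entry in row $x$ and prune again until the columns are independent. Neither move creates a loose entry in a row that had none. After at most $k^2$ splits and $\ell+k^2$ prunings, we reach a staircase mechanism with at most $k$ outputs and at least the original utility. This procedure never forms the $2^k$ patterns. It need not find the optimum.

\bigskip
\noindent{\bf General convex utilities.}
\citet{KOV16} also show that $k$ outputs suffice for any utility that is convex in $Q$ and ignores zero columns. Pruning gives this reduction as well. If $\sum_yd_yQ_y=0$ with $d\ne0$, then $d$ has entries of both signs. The columns $(1-td_y)Q_y$, for $1/\min_y d_y\le t\le1/\max_y d_y$, trace a segment of private mechanisms through $Q$. Each endpoint has a zero column, and by convexity one endpoint is at least as good as $Q$. Repeating this leaves independent columns.

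\section{Proof of Theorems~\ref{thm:sc} and~\ref{thm:lp}}
\label{sec:proof}

Call $z\in\reals^k$ \emph{admissible} if its smallest entry $m$ is positive and all its entries lie in $[m,e^\varepsilon m]$. By \eqref{eq:ldp}, a member of $\cD_\varepsilon$ is just a finite list of admissible columns with sum $\one$. Call an entry $z_x$ \emph{loose} if $m<z_x<e^\varepsilon m$. Positive scaling preserves both notions. Comparing each entry with the smallest one shows that a mechanism is a staircase exactly when it has no loose entry, that is, when each column is a positive multiple of a pattern.

Both theorems follow from one lemma, which is proved in Section~\ref{sec:lemma}.

\begin{lemma}
\label{lem:main}
For every $Q\in\cD_\varepsilon$ there is a staircase mechanism $R$ with linearly independent columns such that $U(R)\ge U(Q)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Consider the staircase mechanisms with independent columns. The one-output mechanism is among them. Each has columns $m_ys_y$ for independent patterns $s_y$, and these patterns determine the weights $m_y$ through $\sum_ym_ys_y=\one$. So, up to the order of the columns, there are only finitely many such mechanisms. By Lemma~\ref{lem:main}, the best of them is optimal over all of $\cD_\varepsilon$.
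\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
If $\theta$ is feasible for \eqref{eq:lp}, then $S\,\mathrm{diag}(\theta)$ is a staircase mechanism, and by homogeneity its utility is $\sum_j\mu(S_j)\theta_j$. Conversely, write the columns of a staircase mechanism as $m_yS_{j(y)}$, and put $\theta_j=\sum_{y:\,j(y)=j}m_y$. This $\theta$ is feasible, its value is the utility of the mechanism, and $S\,\mathrm{diag}(\theta)$ is the mechanism with like columns merged. Hence \eqref{eq:lp} is problem \eqref{eq:opt} restricted to staircase mechanisms, and by Theorem~\ref{thm:sc} the restriction loses nothing.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}
\label{sec:lemma}

Let a column with $L$ loose entries cost $3^L$, and let a mechanism cost the sum over its columns. Costs are positive integers, so among the members of $\cD_\varepsilon$ with utility at least $U(Q)$ there is a cheapest one, $R$.

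\medskip
\noindent{\bf Splitting: $R$ has no loose entry.}
Suppose that a column $z$ of $R$, with smallest entry $m$, has $L\ge1$ loose entries, and let $z_x$ be one of them. Form $z'$ and $z''$ from $z$ by changing $z_x$ to $m$ and to $e^\varepsilon m$, respectively. Both vectors still have smallest entry $m$, so both are admissible and have $L-1$ loose entries. For some $0<p<1$ we have $z=pz'+(1-p)z''$, and therefore
\begin{equation}
\label{eq:split}
\mu(z)\;\le\;\mu(pz')+\mu\big((1-p)z''\big).
\end{equation}
Replace the column $z$ by the two columns $pz'$ and $(1-p)z''$. The columns still sum to $\one$, and by \eqref{eq:split} the utility does not fall. The cost falls, because $2\cdot3^{L-1}<3^L$. This contradicts the choice of $R$.

\medskip
\noindent{\bf Pruning: the columns of $R$ are independent.}
Suppose that $\sum_yd_yR_y=0$ with $d\ne0$. Changing the sign of $d$ if necessary, assume that $\sum_yd_y\mu(R_y)\le0$. The columns are positive, so some $d_y$ is positive, and we may scale $d$ so that $\max_yd_y=1$. Replace each $R_y$ by $(1-d_y)R_y$, and discard the columns that vanish. The remaining columns are admissible and sum to $\one$. By homogeneity, their utility is
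\[
U(R)-\sum_yd_y\mu(R_y)\;\ge\;U(R).
\]
Each keeps its cost, and at least one column has been discarded. This again contradicts the choice of $R$. \qed

\section{Proof of Proposition~\ref{prop:sep}}
\label{sec:proofprop}

Section~\ref{sec:proof} uses subadditivity only in \eqref{eq:split}. By homogeneity, that inequality reads $\mu(z)\le p\mu(z')+(1-p)\mu(z'')$. The vectors $z$, $z'$ and $z''$ differ only in coordinate $x$, so convexity in that coordinate is enough. \qed

\end{document}
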